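\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\thl}{\underline{\theta}}
\newcommand{\thh}{\overline{\theta}}
\allowdisplaybreaks

\title{Optimal grading contests with nonlinear costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to group the ranks of privately informed agents into grades so as to maximize expected effort. Existing solutions assume linear effort costs. We allow nonlinear costs and impose no shape restriction on the ability distribution. Under convex costs, a randomized grading scheme is optimal if and only if it irons a cost-adjusted revenue curve. Under concave costs, this condition is necessary and randomization has no value. Finding the best deterministic scheme is NP-hard in both cases, even for almost linear costs. For every cost function of bounded elasticity, a scheme that obtains a $1-\varepsilon$ share of the optimal effort can be found in polynomial time.
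\end{abstract}

\section{Introduction}

A grade is a prize whose value comes from what others infer from it. An instructor who decides which ranks share a grade therefore decides how much students gain by overtaking one another, and so how hard they work. In this paper, we ask which grouping of ranks maximizes expected effort when the marginal cost of effort need not be constant.

We use the model of Goel \cite{goel}, in which $n$ agents have private cost parameters with distribution $F$ and a grade is worth the expected wage of its holder. His main result (Theorem 3 there) assumes linear costs and a shape restriction on $h(t)=t/F^{-1}(t)$. If $h$ is concave, an optimal scheme reveals the top ranks and pools the rest. If $h$ is convex, three grades suffice. Ironing removes the shape restriction \cite{chn,unified}, but it relies on expected effort being linear in the prizes. We remove the assumption of linear costs as well.

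Our first result (Theorem \ref{thm:iron}) identifies the curve that has to be ironed under convex or concave costs. It weights $h$ by the average responsiveness of the more able agents, and so depends on the scheme itself. Under convex costs, the resulting condition characterizes the optimal randomized scheme, which can be strictly better than every deterministic scheme. Under concave costs, a deterministic scheme is optimal and must satisfy the condition. From this we learn how curvature moves the bottom grade, and exactly which distributions make full revelation optimal for all concave costs and class sizes (Proposition \ref{prop:shape}).

One would most like an explicit rule for the best deterministic scheme under every cost function. Our second result (Theorem \ref{thm:hard}) shows that no efficiently computable rule exists unless $\mathrm{P}=\mathrm{NP}$. This holds for convex costs and for concave costs, even when marginal cost stays within one percent of a constant.

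Our third result (Theorem \ref{thm:ptas}) shows that the obstacle concerns exact optimality only. For any $\varepsilon>0$, we construct a polynomially long list of schemes that contains a $(1-\varepsilon)$-optimal scheme for every cost function whose elasticity lies within given bounds. The cost need not be convex or concave, and the wage function is arbitrary.

\subsection*{Literature review}

The equilibrium we use is due to Moldovanu and Sela \cite{ms}. Under linear costs, partitions of ranks are studied by Moldovanu, Sela and Shi \cite{mss} and Goel \cite{goel}, and absolute thresholds by Immorlica, Stoddard and Syrgkanis \cite{iss}. Chawla, Hartline and Nekipelov \cite{chn} find the optimal rank-based position auction by applying Myerson's ironing \cite{myerson} to ranks. That problem is mathematically the same as grading with linear costs, and it is an instance of linear optimization under majorization \cite{kms}. The recent preprint \cite{unified} develops ironing for grading contests.\footnote{We have not had access to the full text of \cite{unified}. Our understanding is that it treats linear costs. We claim no novelty for the linear case.}

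Work on nonlinear costs has mostly concerned the division of a budget. It covers complete information \cite{fns,ghs}, large contests \cite{os}, finite type spaces \cite{bg}, and mechanisms that use more than ranks \cite{zhang}. Elkind, Ghosh and Goldberg \cite{egg} consider concave and convex transformations of output, which play the same role as nonlinear costs. Golrezaei, Hajiaghayi and Shin \cite{ghs} derive an approximation scheme from the simple form that optimal prizes take in their setting. Xiao \cite{xiao} studies the value of randomization in ratings of a single agent. For grading, Goel \cite{goel} signs the effect of certain prize transfers under nonlinear costs, subject to a condition on the most able type.

Theorem \ref{thm:iron} combines the known ironing argument with a first-order condition, and Proposition \ref{prop:shape} uses Goel's single-crossing technique. Theorems \ref{thm:hard} and \ref{thm:ptas} are the main technical contributions, and we know of no earlier results of either kind for grading. The first encodes \textsc{Partition} in a quadratic form, as in half-product minimization \cite{bb}. The second enumerates geometrically rounded targets, as in the approximation of Pareto sets \cite{py}.

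Section 2 sets out the model and Section 3 describes equilibrium effort. Section 4 contains the results on grading, and Section 5 concludes. Proofs are in the appendix.

\section{Model}

There are $n\ge3$ risk-neutral agents. Each privately observes a type $\theta$, drawn independently from a distribution $F$ on $[\thl,\thh]$, where $0\le\thl<\thh<\infty$. A \emph{contest} is a vector of prizes $v_1\ge\dots\ge v_n$. Agents choose efforts simultaneously and are ranked by effort, with ties broken at random. An agent of type $\theta$ who exerts effort $x$ and finishes in position $i$ obtains $v_i-\theta c(x)$. The cost $c:\R_+\to\R_+$ is continuous, strictly increasing and unbounded, with $c(0)=0$. We write $g=c^{-1}$.

We index agents by their quantile $t=F(\theta)$, so that small $t$ means high ability, and put
\[
\phi(t)=\frac1{F^{-1}(t)},\qquad h(t)=t\phi(t).
\]
Thus $\phi$ is strictly decreasing and $\phi\ge1/\thh$.

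\begin{assumption}\label{ass}
$F$ is continuous and strictly increasing, with a differentiable density on $(\thl,\thh)$, and $th(t)\to0$ as $t\to0$. The function $h$ is integrable, and every contest induces finite expected effort.
\end{assumption}

The first sentence is the setting of \cite{goel}. The second keeps the objective finite and is automatic when $\thl>0$. The designer maximizes expected effort in the symmetric Bayes--Nash equilibrium.

\subsection*{Notation and Facts}

For a contest $v$, let $d_k(v)=v_k-v_{k+1}$ and $V_k(v)=v_1+\dots+v_k$. For a sequence $\Lambda$, let $\Delta^2\Lambda_k=\Lambda_{k-1}-2\Lambda_k+\Lambda_{k+1}$. For $1\le k\le n-1$, let $T_k$ be the $k$th smallest of $n-1$ independent uniform variables on $[0,1]$, and put $T_0=0$, $T_n=1$. The density of $T_k$ is
\[
\beta_k(t)=(n-1)\binom{n-2}{k-1}t^{k-1}(1-t)^{n-k-1}.
\]
We have $\E T_k=k/n$, and $\beta_k/\beta_j$ increases from $0$ to $\infty$ whenever $j<k$.

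\begin{lem}\label{lem:concave}
If $H$ is concave and continuous on $[0,1]$, then $k\mapsto\E H(T_k)$ is concave on $\{0,\dots,n\}$. If $H$ is convex and integrable on $(0,1)$, this sequence is convex on $\{1,\dots,n-1\}$.
\end{lem}

\section{Equilibrium}

If agents are viewed as choosing $c(x)$ instead of $x$, the game has linear costs. The following is therefore the characterization in \cite{ms} and \cite[Lemma 4]{goel}, after a summation by parts.

\begin{lem}\label{lem:eq}
In the symmetric equilibrium of contest $v$, the agent at quantile $t$ exerts effort $g(y_v(t))$, where
\[
y_v(t)=\sum_{k=1}^{n-1}d_k(v)M_k(t),\qquad M_k(t)=\int_t^1\beta_k(s)\phi(s)\,ds .
\]
\end{lem}

Expected effort is thus
\[
\Phi(v)=\int_0^1g(y_v(t))\,dt .
\]
It is concave in $v$ when $c$ is convex, and convex in $v$ when $c$ is concave.

Suppose that $c$ is convex or concave and that $v$ is not constant. Then $y_v$ is positive and strictly decreasing on $(0,1)$, so $g'(y_v(t))$ exists for almost every $t$. The marginal return to widening the gap below rank $k$ is
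\begin{equation}\label{eq:Lambda}
\Lambda_k(v)=\int_0^1g'(y_v(t))M_k(t)\,dt=\E H_v(T_k),
\qquad
H_v(s)=\phi(s)\int_0^sg'(y_v(t))\,dt .
\end{equation}
We set $\Lambda_0(v)=\Lambda_n(v)=0$ and call $\Lambda(v)$ the \emph{cost-adjusted revenue curve}. When $c(x)=x$ we have $H_v=h$, and the curve is a fixed sequence $\Lambda^0$ with $\Lambda^0_k=\E h(T_k)$ for $1\le k\le n-1$. In general $H_v(s)/h(s)$ is the average of $g'(y_v)$ over $[0,s]$. This ratio is nondecreasing under convex costs and nonincreasing under concave costs.

\section{Grading schemes}

A \emph{deterministic grading scheme} is a set $S\subseteq\{1,\dots,n-1\}$ of \emph{cuts}, where $k\in S$ means that ranks $k$ and $k+1$ receive different grades. We call the elements of $S\cup\{0,n\}$ the \emph{nodes} of $S$. A \emph{randomized scheme} is a lottery over deterministic schemes, drawn and announced after efforts are chosen.

As in \cite{goel}, there is a strictly decreasing wage function $w:[\thl,\thh]\to\R_+$. The market believes that lower types rank higher, and a grade is worth the posterior expectation of $w(\theta)$.

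\subsection{Contests induced by grading schemes}

Let $v_i^*=\E w(\theta_{(i)})$, where $\theta_{(i)}$ is the $i$th smallest of the $n$ types. Write $\omega_k=d_k(v^*)>0$ and $V_k^*=V_k(v^*)$. The scheme $S$ induces the contest $v(S)$ that averages $v^*$ within each grade \cite[Lemma 5]{goel}. We abbreviate $d_k(v(S))$ to $d_k(S)$, and likewise for $V_k$, $y$ and $\Phi$. The sequence $V(S)$ is the linear interpolation of the strictly concave sequence $V^*$ at the nodes of $S$. Hence
\begin{equation}\label{eq:scheme}
\begin{array}{lll}
d_k(S)\ge\omega_k, & V_k(S)=V_k^* & \text{if }k\in S,\\[2pt]
d_k(S)=0, & V_k(S)\le V_k^*-\omega_k/2 & \text{if }k\notin S .
\end{array}
\end{equation}
Randomized schemes induce the convex hull $\V$ of the contests $v(S)$.

Let $\Lambda$ be a finite sequence with $\Lambda_0=\Lambda_n=0$, and let $\bar\Lambda$ be its least concave majorant. Call $k$ a \emph{contact} if $\Lambda_k=\bar\Lambda_k$, and a \emph{kink} if $\Delta^2\bar\Lambda_k<0$. Every kink is a contact. We say that $v\in\V$ \emph{irons} $\Lambda$ if
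\[
d_k(v)>0\ \text{ only at contacts},\qquad V_k(v)=V_k^*\ \text{ at every kink}.
\]
By \eqref{eq:scheme}, a deterministic scheme irons $\Lambda$ exactly when it cuts at every kink and only at contacts. The next lemma is the known solution of the linear problem \cite{chn,kms}.

\begin{lem}\label{lem:iron}
A contest $v$ maximizes $\sum_kd_k(v)\Lambda_k$ over $\V$ if and only if it irons $\Lambda$.
\end{lem}

\subsection{Effort-maximizing grading schemes}

A constant contest induces no effort and is never optimal, so we consider nonconstant contests only. The statement that $v$ irons $\Lambda(v)$ includes the requirement that $\Lambda(v)$ be finite.

\begin{thm}\label{thm:iron}
For every distribution satisfying Assumption \ref{ass} and every wage function, the following hold.
\begin{enumerate}
\item If $c$ is convex, $v\in\V$ is optimal among randomized schemes if and only if it irons $\Lambda(v)$. If $c$ is strictly convex, the optimal contest is unique.
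\item If $c$ is concave, some deterministic scheme is optimal among all randomized schemes, and every optimal $v$ irons $\Lambda(v)$. Moreover, for any $v\in\V$, every $u$ that irons $\Lambda(v)$ satisfies $\Phi(u)\ge\Phi(v)$.
\end{enumerate}
\end{thm}

The proof applies Lemma \ref{lem:iron} to the linearization of $\Phi$ at $v$. With linear costs, the theorem returns the forms found by Goel. If $h$ is concave, Lemma \ref{lem:concave} makes $\Lambda^0$ concave, so revealing all ranks is optimal. If $h$ is convex, the only possible kinks are $1$ and $n-1$, so three grades suffice.

The next result describes what curvature does to deterministic schemes. Let $k^-$ and $k^+$ be the smallest and largest maximizers of $\Lambda^0_k/(n-k)$ over $1\le k\le n-1$. They are the extreme positions of the last cut in an optimal scheme under linear costs.

\begin{prop}\label{prop:shape}
The following hold for every wage function.
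\begin{enumerate}
\item If $c$ is concave, every optimal deterministic scheme gives the top rank its own grade, and its last cut is at most $k^+$.
\item If $c$ is convex, the last cut of every optimal deterministic scheme is at least $k^-$. In particular, if $h$ is concave, the bottom rank has its own grade.
\item Revealing all ranks is optimal for every $n$ and every concave cost if and only if $\phi$ is concave.
\end{enumerate}
\end{prop}

The first two parts follow from the monotonicity of $H_v/h$. Concave costs put more weight on able agents and enlarge the bottom grade, while convex costs shrink it. The condition in the third part says that $\theta^2F'(\theta)$ is nonincreasing. It is stronger than concavity of $h$, which says that $\theta^2F'(\theta)/F(\theta)^2$ is nonincreasing.

Under convex costs the top rank may be pooled, and randomization can matter.

\begin{example}
Let $n=3$, $\phi(t)=2-t$ and $w(\theta)=4(1-F(\theta))$, so that $v^*=(3,2,1)$. Here $h$ is increasing and concave, and full revelation is optimal under linear costs. Now let $g(y)=y-y^2/7$ on $[0,3]$, continued along its tangent. Suppose the designer always identifies the bottom rank and pools the top two with probability $p$. With $s=1-t$,
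\[
y(t)=2s+s^2+p(s-s^2-s^3),\qquad \Phi=\Phi(v^*)+\frac p{60}-\frac{23p^2}{1470}.
\]
The derivative vanishes at $p=49/92$, and it equals $\Lambda_2/2-\Lambda_1$. At this value of $p$, therefore, $\Lambda$ is concave with its only kink at $2$, and the lottery is optimal by Theorem \ref{thm:iron}. By Proposition \ref{prop:shape}, the best deterministic scheme has $p=0$ or $p=1$. It is the pass--fail scheme $p=1$, which is strictly worse than the lottery.
\end{example}

\subsection{Hardness of exact optimization}

Theorem \ref{thm:iron} does not identify the best deterministic scheme under convex costs, and under concave costs it gives only a necessary condition. We now show that this reflects the problem itself. An instance consists of $n$, written in unary, and the functions $h$, $w\circ F^{-1}$ and $c$.

\begin{thm}\label{thm:hard}
Finding an optimal deterministic grading scheme is NP-hard, both when $c$ is restricted to be convex and when it is restricted to be concave. This holds even if $h$ is a polynomial, $w\circ F^{-1}$ and $c$ are piecewise affine, all coefficients are rational, and every slope of $c$ lies in $[0.99,1.01]$.
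\end{thm}

The proof builds an instance in which the only real decisions are whether to pool each of $m$ distant pairs of adjacent ranks. Pooling a pair raises the effort cost of all more able agents by an amount that the wage function controls. Because costs are nonlinear, this changes the return to pooling the pairs above it. We arrange these interactions so that expected effort is highest when a given list of integers is split evenly.

The kinks of $c$ can be smoothed without affecting the argument. Under concave costs, every scheme in the support of an optimal lottery is optimal, so the problem with randomization is hard as well. The proof also excludes any necessary and sufficient condition for optimality that can be verified in polynomial time, unless $\mathrm{NP}=\mathrm{coNP}$. Such a condition would certify that an instance of \textsc{Partition} has no solution.

\subsection{Nearly optimal grading schemes}

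We now drop convexity and concavity of $c$. Let $n\ge4$, and put
\[
P_k=\E\phi(T_k),\qquad\kappa=\thh P_3 .
\]
If $\thl>0$, then $\kappa\le\thh/\thl$. In general, Assumption \ref{ass} gives $\phi(t)=O(t^{-2})$. Since $\E T_3^{-2}=(n-1)(n-2)/2$, we have $\kappa=O(n^2)$ for every fixed $F$.

For $r\ge1$, consider the following conditions, required for all $x\ge0$ and $\lambda\in[0,1]$:
\[
\text{(L)}\quad c(\lambda x)\le\lambda^{1/r}c(x),\qquad\qquad\text{(U)}\quad c(\lambda x)\ge\lambda^rc(x).
\]
They say that the elasticity of $c$ is at least $1/r$ and at most $r$, respectively. Every convex cost satisfies (L), and every power cost satisfies both for some $r$. A scheme is \emph{$(1-\varepsilon)$-optimal} if it induces at least $1-\varepsilon$ times the expected effort of the best deterministic scheme.

\begin{thm}\label{thm:ptas}
Fix $\varepsilon\in(0,1)$.
\begin{enumerate}
\item Fix $r\ge1$. From $v^*$, $\kappa$ and $P_3,\dots,P_{n-1}$ one can compute, in $(n\kappa)^{O(1/\varepsilon^2)}$ arithmetic operations, a list of deterministic schemes that contains a $(1-\varepsilon)$-optimal scheme for every cost satisfying {\rm(L)} and {\rm(U)}. The implied constant depends only on $r$.
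\item Fix $F$, $w$ and $c$, and suppose that either $\thl>0$ or {\rm(L)} holds for some $r$. Then a list containing a $(1-\varepsilon)$-optimal scheme can be computed in a number of arithmetic operations polynomial in $n$.
\end{enumerate}
\end{thm}

The designer chooses from the list by evaluating the one-dimensional integral $\Phi$ for each entry. The instances in Theorem \ref{thm:hard} have $\kappa\le2$ and satisfy (L) and (U) with $r=2$. On one and the same class, then, exact optimization is NP-hard and every fixed accuracy is attainable in polynomial time.

To prove the theorem, we group the ranks into logarithmically many cells. Up to a small shift in quantiles, the whole effort profile is controlled by one cumulative statistic per cell. These statistics form a monotone sequence, so they have only polynomially many roundings. For each rounding, a dynamic program finds a scheme that attains it, if there is one.

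\section{Conclusion}

With linear costs, an optimal grading scheme is found by ironing a fixed curve. With nonlinear costs, the curve depends on the scheme. Ironing still characterizes the optimal lottery under convex costs and still constrains the optimum under concave costs. Exact deterministic design becomes NP-hard, but it can be approximated to any fixed accuracy.

Two questions remain open. We do not know whether the running time in Theorem \ref{thm:ptas} can be made polynomial in $1/\varepsilon$. Also, our reduction treats the cost function as part of the input, so it does not settle the complexity for one fixed cost, such as the quadratic.

\appendix

\section{Proofs for Section 2 (Model)}

\begin{proof}[Proof of Lemma \ref{lem:concave}]
We have $\Pr[T_k>s]=\Pr[\Bin(n-1,s)\le k-1]$ and
\[
\int_\tau^1\Pr[\Bin(n-1,s)=i]\,ds=\tfrac1n\Pr[\Bin(n,\tau)\le i].
\]
Summing over $i<k$ gives $\E(T_k-\tau)_+=\frac1n\E(k-\Bin(n,\tau))_+$ for $0\le k\le n$, which is convex in $k$. As $\E T_k$ is linear in $k$, both claims hold for piecewise affine $H$. The first follows in general by uniform approximation, and the second by monotone approximation from below.
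\end{proof}

\section{Proofs for Section 4 (Grading schemes)}

\begin{proof}[Proof of Lemma \ref{lem:iron}]
For $v\in\V$ and any sequence with $\Lambda_0=\Lambda_n=0$, summing by parts twice gives
\begin{equation}\label{eq:parts}
\sum_{k=1}^{n-1}d_k(v)\Lambda_k=\sum_{k=1}^{n-1}\omega_k\Lambda_k+\sum_{k=1}^{n-1}\bigl(V_k^*-V_k(v)\bigr)\Delta^2\Lambda_k ,
\end{equation}
because $V_n(v)=V_n^*$. Apply this to $\bar\Lambda$. Since $d_k(v)\ge0$ and $V_k(v)\le V_k^*$,
\[
\sum_kd_k(v)\Lambda_k\le\sum_kd_k(v)\bar\Lambda_k\le\sum_k\omega_k\bar\Lambda_k .
\]
Both inequalities are equalities exactly when $v$ irons $\Lambda$. The scheme that cuts at all contacts attains the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iron}]
By dominated convergence, $\Phi$ is continuous on $\V$, so an optimum exists.

1. Here $g$ is concave. Since $yg'(y)\le g(y)$, the sum $\sum_kd_k(v)\Lambda_k(v)=\int g'(y_v)y_v$ is finite, with the convention $0\cdot\infty=0$. For $u\in\V$, monotone convergence of difference quotients shows that the derivative of $\Phi$ at $v$ in the direction $u-v$ is
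\[
\sum_kd_k(u)\Lambda_k(v)-\sum_kd_k(v)\Lambda_k(v)\in(-\infty,\infty].
\]
As $\Phi$ is concave, $v$ is optimal if and only if this is nonpositive for all $u\in\V$. Taking $u=v^*$ shows that $\Lambda(v)$ is then finite, and Lemma \ref{lem:iron} gives the equivalence. The functions $M_k$ are linearly independent and all contests in $\V$ have the same sum, so $v\mapsto y_v$ is injective on $\V$. Strict convexity of $c$ therefore makes $\Phi$ strictly concave.

2. Here $g$ and $\Phi$ are convex, so some $v(S)$ is optimal. We have $\Lambda_k(v)\le\int g(y_v+M_k)<\infty$ by Assumption \ref{ass}, and
\[
\Phi(u)-\Phi(v)\ge\sum_k\bigl(d_k(u)-d_k(v)\bigr)\Lambda_k(v).
\]
If $u$ irons $\Lambda(v)$, the right side is nonnegative by Lemma \ref{lem:iron}. It is positive unless $v$ irons $\Lambda(v)$ too. Both remaining claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shape}]
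For $j<k$, the function $\zeta=\beta_k/(n-k)-\beta_j/(n-j)$ is negative below some $s_0\in(0,1)$ and positive above it. Put $\gamma=H_v(s_0)/h(s_0)>0$. Under convex costs $H_v/h$ is nondecreasing, so $(H_v-\gamma h)\zeta\ge0$. Thus
\begin{equation}\label{eq:cross}
\frac{\Lambda_k(v)}{n-k}-\frac{\Lambda_j(v)}{n-j}\ \ge\ \gamma\left(\frac{\Lambda^0_k}{n-k}-\frac{\Lambda^0_j}{n-j}\right)
\end{equation}
whenever these terms are finite. Under concave costs the inequality is reversed.

1. Let $S$ be optimal and $v=v(S)$, so that $S$ irons $\Lambda(v)$. The function $ns\beta_k(s)/k$ is the $\mathrm{Beta}(k+1,n-k)$ density, and these distributions increase stochastically with $k$. Since $H_v(s)/s$ is positive and strictly decreasing, $\Lambda_k(v)/k$ is strictly decreasing on $\{1,\dots,n\}$. Hence $1$ is a kink, and $1\in S$.

The last cut $k$ of $S$ is a contact, and the majorant is affine on $[k,n]$. So $k$ maximizes $\Lambda_k(v)/(n-k)$. If $k>k^+$, this contradicts the reverse of \eqref{eq:cross} with $j=k^+$.

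2. Suppose that $S$ has last cut $j<k=k^-$, and let $S'=S\cup\{k\}$. Adding the cut creates a gap $d=d_k(S')>0$ and lowers the gap at $j$ by $d(n-k)/(n-j)$. With $v=v(S')$, concavity of $g$ gives
\[
\Phi(S')-\Phi(S)\ge\int g'(y_v)(y_v-y_S)=d\,(n-k)\left(\frac{\Lambda_k(v)}{n-k}-\frac{\Lambda_j(v)}{n-j}\right).
\]
Both terms are finite because $d_j(v),d_k(v)>0$. The right side is positive by \eqref{eq:cross}, so $S$ is not optimal.

If $h$ is concave, Lemma \ref{lem:concave} gives $(n-j)\Lambda^0_{n-1}\ge\Lambda^0_j+(n-j-1)h(1)>\Lambda^0_j$ for $j<n-1$. Hence $k^-=n-1$.

3. Suppose $\phi$ and $c$ are concave, and let $v$ be optimal. Then $H_v$ is the product of two nonnegative concave functions, one nonincreasing and one nondecreasing, so it is concave and nonnegative. By Lemma \ref{lem:concave}, $\E H_v(T_k)$ is concave on $\{0,\dots,n\}$, and it stays concave when its endpoints are lowered to zero. So $v^*$ irons $\Lambda(v)$, and $\Phi(v^*)\ge\Phi(v)$ by Theorem \ref{thm:iron}.

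Conversely, suppose $v^*$ is optimal for all $n$ and all concave costs. For $\tau\in(0,1)$ and $\alpha>0$, take $g(y)=\alpha y+(y-y_{v^*}(\tau))_+$. Then $H_{v^*}(s)=\phi(s)(\alpha s+\min\{s,\tau\})$. All gaps of $v^*$ are positive, so Theorem \ref{thm:iron} makes $\Lambda(v^*)$ concave. Letting $\alpha\to0$, the sequence $\E[\phi(T_k)\min\{T_k,\tau\}]$ is concave on $\{1,\dots,n-1\}$ for every $n$.

As $n\to\infty$ with $k/n\to t\in(0,1)$, this expectation tends to $\phi(t)\min\{t,\tau\}$, because that function is continuous and integrable. The limit is concave, so $\phi$ is concave on $(\tau,1)$ for every $\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We reduce from \textsc{Partition}, which is NP-complete \cite{karp}. Given positive integers $z_1,\dots,z_m$ with sum $Z$, it asks whether $\sum_jz_jx_j=Z/2$ for some $x\in\{0,1\}^m$. Take $\sigma=1$ to obtain a convex cost and $\sigma=-1$ to obtain a concave one.

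\medskip\noindent\emph{Step 1: parameters.}
For an integer $R\ge32$, put
\[
n=(m+1)R,\quad k_j=jR,\quad\tau_j=\frac{k_j}n,\quad a=\frac1{2(m+1)},\quad I_j=[\tau_j-a,\tau_j+a].
\]
Let $\xi=(nZ)^{-C}$ for a large integer constant $C$. We write $O^*(b)$ for a quantity of absolute value at most $(nZ)^{C_0}b$, where $C_0$ is an absolute constant that does not depend on $C$. We take $C$ large relative to the finitely many such constants below. We then choose $R$, polynomial in $m$ and $\log Z$, so that $e^{-na^2}\le\xi^2$. By Hoeffding's inequality, the binomial tails used below, all at distance at least $na-4$ from the mean, are $O(\xi^2)$.

For $x\in\{0,1\}^m$, let $S_x$ be the scheme that contains every cut except the $k_j$ with $x_j=1$.

\medskip\noindent\emph{Step 2: wages and a baseline distribution.}
Let $w(F^{-1}(t))=\int_t^1u(s)\,ds$, where $u=1$ outside the intervals $I_j$ and
\[
u=u_j:=z_jk_j(k_j-1)(k_j-2)\frac{n+1}{n-1}\quad\text{on the interior of }I_j .
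\]
With $b_k(t)=\Pr[\Bin(n,t)=k]$, we have $\omega_k=\int_0^1ub_k$. The function $(n+1)b_k$ is the density of the $(k+1)$st smallest of $n+1$ uniform variables. Hence
\[
\frac1{n+1}\le\omega_k\le O^*(1),\qquad\omega_{k_j}=\frac{u_j}{n+1}+O^*(\xi^2).
\]

In this step and the next we use the baseline $\phi_0(t)=1+\xi/t$, for which $h(t)=t+\xi$. For $k\ge2$,
\begin{equation}\label{eq:M}
M_k(t)=\Pr[\Bin(n-1,t)\le k-1]+\xi\,\frac{n-1}{k-1}\Pr[\Bin(n-2,t)\le k-2].
\end{equation}
Write $y_x$ for $y_{S_x}$ under $\phi_0$. Removing the cut $k_j$ sets its gap to zero and adds $\omega_{k_j}/2$ to each neighboring gap. So
\[
y_x=y_0+\sum_jx_jE_j,\qquad E_j=\frac{\omega_{k_j}}2\bigl(M_{k_j-1}-2M_{k_j}+M_{k_j+1}\bigr).
\]
The second difference of $1/(k-1)$ is $2/(k(k-1)(k-2))$, and $\int_0^1M_k=k/n+\xi$ is affine in $k$. Therefore \eqref{eq:M} gives
\begin{equation}\label{eq:E}
E_j(t)=\begin{cases}\xi z_j+O^*(\xi^2)&t\le\tau_j-a,\\ O^*(\xi^2)&t\ge\tau_j+a,\end{cases}
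\qquad\int_0^1E_j=0,
\end{equation}
and, on $I_j$,
\begin{equation}\label{eq:Elocal}
E_j(t)=\frac{\omega_{k_j}}2\,b_{k_j}(t)\,\frac{nt-k_j}{nt(1-t)}+O^*(\xi).
\end{equation}

We also need bounds on the slope $-y_x'=\phi_0\sum_kd_k(S_x)\beta_k$. For $2\le k\le n-2$,
\[
\frac{\beta_{k-1}\beta_{k+1}}{\beta_k^2}=\frac{(k-1)(n-k-1)}{k(n-k)}\ge\frac14,
\]
so $\beta_{k-1}+\beta_{k+1}\ge\beta_k$. Since $\sum_k\beta_k=n-1$, it follows that $\sum_{k\in S_x}\beta_k\ge(n-1)/2$. Using \eqref{eq:scheme}, we obtain
\begin{equation}\label{eq:slope}
-y_x'\ge\tfrac14\ \text{ on }(0,1),\qquad -y_x'=O^*(1)\ \text{ on }[a,1-a].
\end{equation}

\medskip\noindent\emph{Step 3: the kinks of the cost.}
Let $\hat t_j=\tau_j+\sigma/n^2$, and choose a rational $B_j$ within $\xi$ of $y_0(\hat t_j)$. At the endpoints of $I_j$ we have $y_x=y_0+O^*(\xi)$ by \eqref{eq:E}. By \eqref{eq:slope}, every $y_x$ therefore crosses $B_j$ in the interior of $I_j$. Let $t_j^0$ and $t_j^1$ be the crossing points of $y_0$ and $y_0+E_j$.

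The mode of $\Bin(n,\hat t_j)$ is $k_j$, so $b_{k_j}(\hat t_j)\ge1/(n+1)$. By \eqref{eq:Elocal}, $\sigma E_j(\hat t_j)\ge(n+1)^{-4}$. Since $|t_j^0-\hat t_j|\le4\xi$, the upper bound in \eqref{eq:slope} shows that $\sigma(t_j^1-t_j^0)$ is positive, with reciprocal $O^*(1)$. We can thus choose positive rationals $\mu_j=O^*(1)$ with
\begin{equation}\label{eq:mu}
\sigma\mu_j(t_j^1-t_j^0)=z_j+O(\xi).
\end{equation}

Define
\[
K_j(x)=\int_0^1(y_x-B_j)_+\,dt=\max_{s\in I_j}\int_0^s(y_x-B_j)\,dt .
\]
For $s\in I_j$, \eqref{eq:E} gives $\int_0^sE_l=\xi z_ls+O^*(\xi^2)$ when $l>j$, and $\int_0^sE_l=O^*(\xi^2)$ when $l<j$. Consequently
\[
K_j(x)=\max_{s\in I_j}\Bigl\{\int_0^s(y_0+x_jE_j-B_j)\,dt+\xi s\sum_{l>j}z_lx_l\Bigr\}+O^*(\xi^2).
\]
The integral is maximized at $s=t_j^{x_j}$, and its second derivative in $s$ is at most $-1/4$. Adding a term $\gamma s$ to such a function raises its maximum by $\gamma t_j^{x_j}$, with an error of at most $2\gamma^2$. Writing $e_j$ for the $j$th unit vector, we get
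\[
K_j(x)=K_j(x_je_j)+\xi\,t_j^{x_j}\sum_{l>j}z_lx_l+O^*(\xi^2).
\]
Put $N(x)=-\sigma\sum_j\mu_jK_j(x)$. Substituting $t_j^{x_j}=t_j^0+x_j(t_j^1-t_j^0)$ and using \eqref{eq:mu},
\begin{equation}\label{eq:N}
N(x)=N(0)+\sum_j\nu_jx_j-\xi\sum_{j<l}z_jz_lx_jx_l+O^*(\xi^2).
\end{equation}
Here we may take $\nu_j=O^*(1)$ to be any rational within $\xi^2$ of $N(e_j)-N(0)$. Each $y_x$ is a rational polynomial plus a rational multiple of $\log t$. Hence $B_j$, $\mu_j$ and $\nu_j$ can be computed in polynomial time, by bisection and integration.

\medskip\noindent\emph{Step 4: the instance.}
Define $q_0,\dots,q_n$ by $q_0=q_n=0$ and
\[
\Delta^2q_{k_j}=\frac2{\omega_{k_j}}\Bigl(\frac\xi2z_j(Z-z_j)-\nu_j\Bigr),\qquad
\Delta^2q_k=-\frac1\xi\quad\text{for all other }k .
\]
The $\beta_k$ form a basis of the polynomials of degree at most $n-2$. So there is a unique such polynomial $Q$ with $\E Q(T_k)=q_k$ for $1\le k\le n-1$, and it is found by solving a rational linear system. Choose a positive rational $\eta$ of polynomial bit length with
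\[
\eta\bigl(\max_{[0,1]}|Q|+\max_{[0,1]}|Q'|\bigr)\le\xi^2,\qquad\eta\sum_j\mu_j\le\xi .
\]
The instance consists of the wages from Step 2 together with
\[
h(t)=t+\xi+\eta Q(t),\qquad g(y)=y-\sigma\eta\sum_j\mu_j(y-B_j)_+ .
\]
Since $h>0$ and $h-th'>0$ on $[0,1]$, the function $F^{-1}(t)=t/h(t)$ is smooth with positive derivative, and Assumption \ref{ass} holds. Also $\thh\le1$ and $\phi\le1+2\xi/t$, so $\kappa\le2$. The slopes of $g$ are within $\xi$ of $1$, and $c$ has the curvature prescribed by $\sigma$.

\medskip\noindent\emph{Step 5: the optimal scheme.}
In this instance, $\Lambda_k^0=k/n+\xi+\eta q_k$ for $1\le k\le n-1$. By \eqref{eq:parts},
\begin{equation}\label{eq:total}
\Phi(S)=\sum_k\omega_k\Lambda^0_k+\sum_k\bigl(V_k^*-V_k(S)\bigr)\Delta^2\Lambda_k^0-\sigma\eta\sum_j\mu_j\int_0^1(y_S-B_j)_+\,dt .
\end{equation}
The last term is $O^*(\eta)$ for every $S$, and so are the terms with $k=k_j$ in the second sum. For all other $k$, including $1$ and $n-1$, we have $\Delta^2\Lambda^0_k\le-\eta/\xi$. By \eqref{eq:scheme}, a scheme that omits one of these other cuts loses at least $\eta/(2\xi(n+1))-O^*(\eta)>0$ relative to full revelation. So every optimal scheme is some $S_x$.

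For $S_x$, the second sum in \eqref{eq:total} equals $\eta\sum_jx_j\bigl(\frac\xi2z_j(Z-z_j)-\nu_j\bigr)$. Replacing $\phi_0$ by $\phi$ changes $y_x$ by $O^*(\xi^2)$ in $L^1$, since it changes $h$ by at most $\xi^2$. The last term of \eqref{eq:total} is therefore $\eta N(x)+O^*(\eta\xi^2)$. Combining this with \eqref{eq:N},
\[
\Phi(S_x)=\text{constant}-\frac{\eta\xi}2\Bigl(\sum_jz_jx_j-\frac Z2\Bigr)^2+O^*(\eta\xi^2).
\]
The square is either zero or at least $1/4$. For large $C$, if an even split exists, every optimal scheme is $S_x$ for an even split $x$. This completes the reduction. Smoothing each kink of $g$ over an interval of length $\xi^2$ changes $\Phi$ by only $O^*(\eta\xi^2)$, so the argument also applies to differentiable costs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ptas}]
We construct a list for parameters $\delta\in(0,1/6]$ and $\Gamma\ge1$, which are chosen at the end.

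\medskip\noindent\emph{Step 1: cells.}
For $k\ge3$, let $G_k(t)=M_k(t)/P_k\in[0,1]$. This is an upper tail probability for the density $\beta_k\phi/P_k$. These densities have monotone likelihood ratios, so $G_k(t)$ is nondecreasing in $k$. Also, $P_k$ is decreasing in $k$ and at least $1/\thh$.

Divide $\{3,\dots,n-1\}$ into consecutive cells with first elements $3=j_1<\dots<j_L$. Each cell is extended for as long as its elements $k$ satisfy
\[
j_i\ge(1-\delta^2)k\qquad\text{and}\qquad P_k\ge(1-\delta)P_{j_i}.
\]
One of these inequalities fails at the start of the next cell, so $L\le1+\delta^{-2}\log n+\delta^{-1}\log\kappa$.

Let $k$ lie in the cell that starts at $j$. The ratio $T_j/T_k$ is independent of $T_k$ and has mean $j/k\ge1-\delta^2$. By Markov's inequality, it is at least $1-\delta$ with probability at least $1-\delta$. On that event, $T_k\ge t$ implies $T_j\ge(1-\delta)t$. Since $\phi(T_j)\ge\phi(T_k)$, we get $M_j((1-\delta)t)\ge(1-\delta)M_k(t)$, and hence
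\begin{equation}\label{eq:shift}
G_j((1-\delta)t)\ge(1-\delta)^2G_k(t).
\end{equation}

\medskip\noindent\emph{Step 2: a comparison of schemes.}
Put $Y_i(S)=\sum_{k\ge j_i}d_k(S)P_k$ and $Y_{L+1}(S)=0$. Suppose that $S'$ has the same gaps $d_1,d_2$ as $S$, and that $Y_i(S')\ge(1-\delta)Y_i(S)-s$ for all $i$ and some $s\ge0$. We claim that
\begin{equation}\label{eq:dom}
y_{S'}((1-\delta)t)\ge(1-\delta)^3y_S(t)-s\qquad\text{for all }t\in(0,1).
\end{equation}
Write $t'=(1-\delta)t$ and $G_{j_0}=0$. Then
\begin{align*}
\sum_{k\ge3}d_k(S')M_k(t')&\ge\sum_i\bigl(Y_i(S')-Y_{i+1}(S')\bigr)G_{j_i}(t')\\
&=\sum_iY_i(S')\bigl(G_{j_i}(t')-G_{j_{i-1}}(t')\bigr)\\
&\ge(1-\delta)\sum_i\bigl(Y_i(S)-Y_{i+1}(S)\bigr)G_{j_i}(t')-s\\
&\ge(1-\delta)^3\sum_{k\ge3}d_k(S)M_k(t)-s .
\end{align*}
The first two inequalities use monotonicity of $G_k$ in $k$, and the last uses \eqref{eq:shift}. As $M_1$ and $M_2$ are decreasing, \eqref{eq:dom} follows.

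\medskip\noindent\emph{Step 3: the list.}
The gap at a cut $b$ is a function $d(a,b,e)$ of $b$ and its neighboring nodes $a<b<e$. So $A(S)=\max_{k\ge3}d_k(S)P_k$ takes one of $O(n^3)$ values, which can be listed in advance. The gaps $d_1,d_2$ are determined by the first three positive nodes, or by all of them if there are fewer.

Let $L'=\lceil\delta^{-1}\log(n\Gamma)\rceil$. We enumerate the possible values $A$, the possible first three positive nodes, and all nonincreasing sequences $(X_1,\dots,X_L)$ with entries in
\[
\{0\}\cup\{nA(1-\delta)^\ell:0\le\ell\le L'\}.
\]
There are at most $2^{L+L'+1}$ such sequences. For each choice, we add to the list one scheme $S'$ that has the prescribed first nodes and satisfies $Y_i(S')\ge X_i$ for all $i$, if one exists.

Such a scheme is found by dynamic programming. For consecutive nodes $a<b$, let $J(a,b)$ be the largest value of $\sum_{k\ge\max\{b,3\}}d_kP_k$ over choices of the later nodes that satisfy all constraints with $j_i>a$. Put $J(a,b)=-\infty$ if there is no such choice. Starting from $J(a,n)=0$, compute
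\[
J(a,b)=\max_{e>b}\bigl\{J(b,e)+d(a,b,e)P_b\bigr\},
\]
omitting the last term when $b<3$. Each value, including $J(a,n)$, is replaced by $-\infty$ if it is below some $X_i$ with $a<j_i\le b$, or if the pair $(a,b)$ conflicts with the prescribed first nodes. The recursion is correct because a larger value of $J(b,e)$ helps every remaining constraint. A suitable scheme exists exactly when some $J(0,b)$ is finite. The whole list is thus computed in
\begin{equation}\label{eq:time}
n^{O(1)}2^{L+L'}=(n\kappa)^{O(1/\delta^2)}\,\Gamma^{O(1/\delta)}
\end{equation}
operations.

Now let $S$ be any scheme and $A=A(S)$. If $A=0$, then $S$ has no cut beyond $2$, and it is itself on the list. Otherwise $Y_1(S)\le nA$, and the smallest positive level is at most $A/\Gamma$. Rounding each $Y_i(S)$ down to a level gives an enumerated sequence, which $S$ attains and which satisfies $X_i\ge(1-\delta)Y_i(S)-A/\Gamma$. So the list contains a scheme $S'$ satisfying \eqref{eq:dom} with $s=A/\Gamma$.

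\medskip\noindent\emph{Step 4: part 1.}
Conditions (L) and (U) are equivalent to $g(\lambda y)\ge\lambda^rg(y)$ and $g(\lambda y)\le\lambda^{1/r}g(y)$, respectively. Where $y_S(t)\ge s/\delta$, the right side of \eqref{eq:dom} is at least $(1-4\delta)y_S(t)$. Elsewhere, $g(y_S(t))\le g(s/\delta)$. So (L) alone gives
\begin{equation}\label{eq:value}
\Phi(S')\ge(1-\delta)\int_0^1g\bigl(y_{S'}((1-\delta)t)\bigr)\,dt\ge(1-\delta)(1-4\delta)^r\bigl(\Phi(S)-g(s/\delta)\bigr).
\end{equation}
Take $\delta=\varepsilon/(6r)$. If $g(s/\delta)\le\delta\Phi(S)$, then \eqref{eq:value} yields $\Phi(S')\ge(1-\varepsilon)\Phi(S)$.

Let $k\ge3$ be a cut at which $A$ is attained, so that $d_k(S)\ge A/P_3$. Markov's inequality gives $\Pr[T_k\le1/n]\le\Pr[\Bin(n-1,1/n)\ge3]\le1/3$. Hence $y_S(t)\ge A/(2\kappa)$ for $t\le1/n$, and $\Phi(S)\ge\frac1ng(A/(2\kappa))$. Choose $\Gamma=2\kappa(n/\delta)^r/\delta$. By (U),
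\[
g(s/\delta)=g\Bigl(\bigl(\tfrac\delta n\bigr)^r\tfrac A{2\kappa}\Bigr)\le\tfrac\delta n\,g\bigl(\tfrac A{2\kappa}\bigr)\le\delta\,\Phi(S),
\]
as required. With this $\Gamma$, the bound \eqref{eq:time} is $(n\kappa)^{O(1/\varepsilon^2)}$ for fixed $r$. The list depends on $c$ only through $r$.

\medskip\noindent\emph{Step 5: part 2.}
Fix $F$, $w$ and $c$, and let $S$ be optimal. Consider the scheme whose only cut is $k=\lfloor n/2\rfloor$. By the law of large numbers, its gap converges to the difference between the mean wages below and above the median type, which is positive. Also $M_k(1/4)\ge\Pr[T_k>1/4]/\thh\to1/\thh$. So $\Phi(S)\ge\Phi_0$ for some $\Phi_0>0$ independent of $n$.

We have $A(S)\le w(\thl)P_3=O(n^2)$. For any fixed $s_0>0$, we can therefore ensure $s\le s_0$ with $\Gamma=O(n^2)$. For fixed $\delta$, the bound \eqref{eq:time} is then polynomial in $n$.

If (L) holds, take $\delta=\varepsilon/(6r)$ and $s_0=\delta\,c(\delta\Phi_0)$, and apply \eqref{eq:value}. If instead $\thl>0$, then $y_S\le\bar y:=w(\thl)/\thl$, and \eqref{eq:dom} gives $y_{S'}((1-\delta)t)\ge y_S(t)-3\delta\bar y-s_0$. Since $g$ is uniformly continuous on $[0,\bar y]$, we can choose $\delta\le\varepsilon/6$ and $s_0$, independently of $n$, so that $g(y_{S'}((1-\delta)t))\ge g(y_S(t))-\varepsilon\Phi_0/2$ for all $t$. Then $\Phi(S')\ge(1-\delta)\bigl(\Phi(S)-\varepsilon\Phi_0/2\bigr)\ge(1-\varepsilon)\Phi(S)$.
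\end{proof}

\end{document}
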